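# The Weyl problem with conical singularities: regularity at the vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $g$ be a metric of positive curvature on $\mathbb S^2$ with finitely many cone points of angle less than $2\pi$. Near each of them, the curvature may vanish or blow up like any integrable power of the distance, with a positive coefficient that depends on the direction. We prove that the convex surface in $\mathbb R^3$ isometric to $g$ has a smooth, strictly convex tangent cone at every vertex. If the metric is smooth or analytic in polar coordinates up to a vertex, then so is the embedding. We also show that the tangent cone determines the embedding near the vertex, and we classify the local convex realizations of analytic cone metrics.

## 1. Introduction

H. Weyl asked in 1916 whether every metric of positive curvature on $\mathbb S^2$ is induced by a convex surface in $\mathbb R^3$ that is as regular as the metric. Lewy [Le] proved this for analytic metrics, and Nirenberg [Ni] and Pogorelov [Po] for smooth ones. Alexandrov [Al] showed that a convex surface still exists when the metric has cone points. That surface is regular away from its vertices [Po]. At a vertex, however, the classical theory only provides a convex tangent cone, which could in principle have edges or flat faces.

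In this paper we solve the regularity problem at the vertices. We first describe the metrics involved.

A function $f(r,\theta)$, smooth for small $r>0$, belongs to the *conormal class* $\mathcal A$ if, for some $\alpha>0$, all the derivatives $(r\partial_r)^i\partial_\theta^jf$ are of class $C^{\alpha}$ up to $r=0$. In that case $f(0,\theta)$ is smooth, and $f-f(0,\theta)=O(r^\alpha)$ together with all these derivatives. The class does not change if $r$ is replaced by a positive power of $r$.

A point of a surface is an *elliptic vertex* of angle $\Theta\in(0,2\pi)$ and order $m>0$ if it is the center of geodesic polar coordinates $(r,\theta)$, $\theta\in\mathbb R/\Theta\mathbb Z$, in which the metric and its curvature are

$$g=dr^2+G^2d\theta^2,\qquad K=r^{2m-2}\,k(r,\theta).\tag{1.1}$$

Here $G\to0$ and $G_r\to1$ as $r\to0$, and $k\in\mathcal A$ is positive up to $r=0$. The condition $m>0$ says exactly that $K$ is integrable. The vertex is *smooth* (resp. *analytic*) if $k$ is a smooth (resp. analytic) function of $(r^m,\theta)$ up to $r=0$. The basic case is $m=1$, with $K$ positive and smooth in polar coordinates.

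A curve in $\mathbb S^2$ is *strictly convex* if its geodesic curvature never vanishes. Our main result is the following.

**Theorem 1.** *Let $g$ be a metric on $\mathbb S^2$ that is smooth and positively curved outside finitely many elliptic vertices. Then there is an isometry $X$ from $(\mathbb S^2,g)$ onto the boundary of a convex body. It is unique up to isometries of $\mathbb R^3$, and smooth outside the vertices. If a vertex is placed at the origin, then around it*

$$X(r,\theta)=r\,\xi(\theta)+r^{2m+1}Z(r,\theta),\qquad Z\in\mathcal A,\tag{1.2}$$

*where $\xi:\mathbb R/\Theta\mathbb Z\to\mathbb S^2$ is a smooth, strictly convex Jordan curve parametrized by arc length.*

*If the vertex is smooth, $Z$ is a smooth function of $(r^m,\theta)$ up to $r=0$. If it is analytic, $\xi$ and $Z$ are analytic in these variables.*

Existence, uniqueness and regularity outside the vertices are due to Alexandrov and Pogorelov. The new assertions are those about the vertices, and they follow from two local results.

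Theorem 2 establishes (1.2) for every convex realization of a neighborhood of an elliptic vertex. It also gives the asymptotics of both principal curvatures, and shows that $\xi$ determines the realization.

Theorem 3 is a converse: at an analytic vertex, every analytic, strictly convex Jordan curve of length $\Theta$ occurs as $\xi$. Together, the two results classify the local convex realizations (Corollary 1).

The closest earlier results are those of Gálvez, Hauswirth and Mira [GHM] for constant $K$, and of Gálvez, Jiménez and Mira [GJM] for surfaces whose curvature is the restriction of a positive, sufficiently smooth function on $\mathbb R^3$. They prove that the limit normal at the singularity is a regular, strictly convex curve, and that in the analytic case it classifies the singularity. The dual obstacle problem for the Monge–Ampère equation was studied by Savin [Sa] and by Huang, Tang and Wang [HTW].

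In these works the right-hand side is prescribed in extrinsic variables. In the Weyl problem, $K$ is given on the abstract surface, and its dependence on the position in $\mathbb R^3$ is part of the unknown. Moreover, under (1.1) the curvature may tend to zero, tend to infinity, or have no limit at the vertex. We know of no earlier regularity theorem at the vertices for general metrics of variable curvature, even when $m=1$.

Zeros of $K$ at smooth points behave quite differently. There the embedding is $C^{1,1}$ [GL, HZ], but it need not be $C^3$ for an analytic metric [Ia], nor $C^2$ for a smooth one [JS].

As in [GHM, GJM], we replace the singular point by a boundary circle that carries Cauchy data. Our coordinates come from the support function of plane sections, a form of the partial Legendre transform. They lead to a Bessel-type operator, of the kind that appears in [DH, HTW]. We treat the intrinsic coordinates as solutions of an elliptic system, an idea that goes back to Darboux, Lewy and Heinz [He]. The main difficulty is that the coefficients of this system are at first only known to be bounded. We use the convexity of the sections to prove that they are Hölder continuous up to the boundary. After that, a Schauder estimate of Terracini, Tortone and Vita [TTV] applies.

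In an Appendix we apply Theorem 1 to conformal cone metrics with prescribed curvature form.

## 2. Asymptotic behavior at a vertex

Throughout this section we work in the following setting.

- $g$ is a metric as in (1.1), on a neighborhood of an elliptic vertex.
- $X$ is a *convex realization* of $g$, that is, a length-preserving homeomorphism onto an open subset of the boundary of a convex body. The vertex is sent to the origin. By Pogorelov's theorem [Po, Ch. II], a convex surface with smooth (resp. analytic) metric of positive curvature is smooth (resp. analytic). This applies to $X$ for $r>0$.
- $N$ is the inner unit normal, and $II$ is the second fundamental form.
- $t=r^m/m$, $\ \gamma=1+1/m>1$, and $\hat G=G/r$.
- $C$ denotes positive constants that may depend on $g$ and $X$.

The Jacobi equation $G_{rr}+KG=0$ is equivalent to

$$\hat G(r,\theta)=1-r^{2m}\int_0^1(1-\sigma)\sigma^{2m-1}(k\hat G)(\sigma r,\theta)\,d\sigma .$$

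Solving by iteration gives

$$\hat G-1,\qquad rG_r/G-1,\qquad G_\theta/G\quad\in\quad r^{2m}\mathcal A .\tag{2.1}$$

The factors in $\mathcal A$ are smooth or analytic in $(t,\theta)$ whenever $k$ is.

**Theorem 2.** *Every convex realization $X$ has the following properties.*

1. *It has the form (1.2), with $\xi$ a smooth, strictly convex Jordan curve of unit speed. Write $\xi''+\xi=\kappa\nu$, with $\kappa>0$ and $|\nu|=1$. Then*
$$Z(0,\theta)=\frac{k(0,\theta)}{2m(2m+1)\,\kappa(\theta)}\,\nu(\theta),$$
*and the principal curvatures satisfy $r\kappa_1\to\kappa$ and $r^{1-2m}\kappa_2\to k(0,\cdot)/\kappa$, uniformly as $r\to0$.*
2. *If the vertex is smooth, $Z$ is smooth in $(t,\theta)$ up to $t=0$.*
3. *If the vertex is analytic, $\xi$ is analytic.*
4. *Any convex realization of $g$ with the same parametrized curve $\xi$ agrees with $X$ near the vertex.*

We will use the following special case of [TTV, Theorem 1.1].

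**Lemma 1** ([TTV]). *Let $\gamma>1$ and $0<\alpha<1$. Let $w$ be a bounded solution of*

$$\operatorname{div}(s^\gamma A\nabla w)=s^\gamma f+\operatorname{div}(s^\gamma F)$$

*in a half disc $B^+\subset\{(\varphi,s):s>0\}$, with $\int s^\gamma|\nabla w|^2<\infty$. Assume that $A$ is symmetric and uniformly elliptic, that $A,F\in C^\alpha$, and that $f\in L^\infty$. Then, on any smaller concentric half disc,*

$$\|w\|_{C^{1,\alpha}}\le C\big(\|w\|_{L^\infty(B^+)}+\|f\|_{L^\infty(B^+)}+\|F\|_{C^\alpha(B^+)}\big),$$

*and the $s$-component of $A\nabla w+F$ vanishes on $s=0$.*

No boundary condition is assumed in Lemma 1, because $\{s=0\}$ has zero weighted capacity for $\gamma>1$.

*Proof of Theorem 2.* The tangent cone of the convex body at the origin has total angle $\Theta<2\pi$ [Al], so it contains no line. We may therefore write $X=(Y,z)\in\mathbb C\times\mathbb R$ in such a way that the body lies in $\{|X|\le Cz\}$. Intrinsic and Euclidean distances on its boundary are comparable, so $z\le r\le Cz$ near the vertex.

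For small $z>0$, let $S(\varphi,z)$ be the support function of the section at height $z$. Put

$$R=S+S_{\varphi\varphi}>0,\qquad p=S_z,\qquad W=\sqrt{1+p^2}.$$

Since $S$ is concave in $z$ and $|S|\le Cz$, the function $p$ is bounded. In the parameters $(\varphi,z)$ we have

$$Y=(S+iS_\varphi)e^{i\varphi},\quad Y_\varphi=iRe^{i\varphi},\quad Y_z=(p+ip_\varphi)e^{i\varphi},\quad N=(-e^{i\varphi},p)/W.$$

The area element is $RW\,d\varphi\,dz$, and $II=(R\,d\varphi^2-S_{zz}\,dz^2)/W$. Hence

$$S_{zz}+QR=0,\qquad Q:=KW^4.\tag{2.2}$$

It follows that $X_{zz}+(QX_\varphi)_\varphi=(-2QRe^{i\varphi},0)$. The tangential part of this vector is $-2QRp\operatorname{grad}z$, where

$$\operatorname{grad}z=W^{-2}\big(X_z-p_\varphi X_\varphi/R\big).$$

Therefore every function $\zeta$ on the surface satisfies

$$\zeta_{zz}+(Q\zeta_\varphi)_\varphi=\operatorname{Hess}\zeta(X_z,X_z)+Q\operatorname{Hess}\zeta(X_\varphi,X_\varphi)-2QRp\,d\zeta(\operatorname{grad}z).\tag{2.3}$$

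We apply this to $\zeta=re^{i\theta}$, on the universal cover of the punctured neighborhood. After a reflection, we may assume that $\theta$ increases by $\Theta$ when $\varphi$ increases by $2\pi$. The form $|d\zeta|^2$ is comparable to $g$, and

$$\operatorname{Hess}\zeta=e^{i\theta}\Big[\Big(GG_r-r-ir\frac{G_\theta}{G}\Big)d\theta^2+2i\Big(1-\frac{rG_r}{G}\Big)dr\,d\theta\Big].$$

By (2.1), this equals $r^{2m-1}T(d\zeta)$, where $T$ is a complex-valued quadratic form on $\mathbb R^2$. Its coefficients are trigonometric polynomials in $\theta$ with coefficients in $\mathcal A$.

We now introduce

$$s=\frac{z^m}{m},\qquad y=\frac Yz,\qquad \omega=\frac\zeta z,\qquad \rho=\frac Rz,\qquad q=|\omega|^{2m-2}\,k\,W^4 .$$

Then $y$ is bounded, $1\le|\omega|\le C$, $\ C^{-1}\le q\le C$, $\ Q=z^{2m-2}q$ and $y_\varphi=i\rho e^{i\varphi}$. From now on $\nabla=(\partial_\varphi,\partial_s)$, and we work in a thin strip $0<s<s_1$. Define

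$$\mathcal Bw=w_{ss}+\frac\gamma s\,w_s,\qquad \mathcal Lw=\mathcal Bw+(qw_\varphi)_\varphi .$$

Since $z\partial_z=ms\,\partial_s$ and $(zw)_{zz}=z^{2m-1}\mathcal Bw$, the equations above become

$$\mathcal Ly=2iq\,y_\varphi,\qquad \mathcal L\omega=f,\tag{2.4}$$

$$p+ip_\varphi=e^{-i\varphi}(y+msy_s),\qquad p_s=-msq\rho,\tag{2.5}$$

where

$$f=|\omega|^{2m-1}\big(T(\omega+ms\omega_s)+m^2s^2q\,T(\omega_\varphi)\big)-\frac{2qp}{W^2}\big(\rho\,(\omega+ms\omega_s)-p_\varphi\omega_\varphi\big).$$

The last term equals $-2qp\rho\,d\zeta(\operatorname{grad}z)$. So $|d\zeta|\le C|dX|$ yields

$$|\omega_\varphi|\le C\rho,\qquad |\nabla\omega|\le C(s^{-1}+|\nabla y|),\qquad |f|\le C(1+\rho+s^2|\nabla y|^2).\tag{2.6}$$

For $\varphi_1\in\mathbb R$ and small $\lambda>0$, let $D_\lambda=\{|\varphi-\varphi_1|<\lambda,\ 0<s<\lambda\}$. The constants below do not depend on $\varphi_1$ or $\lambda$.

**Claim 1.** *For some $\alpha\in(0,1)$, the map $y$ is $C^\alpha$ up to $s=0$. Moreover,*

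$$\int_{\varphi_1-\lambda}^{\varphi_1+\lambda}\rho\,d\varphi\le C\lambda^\alpha,\qquad \int_{B_\varepsilon}|\nabla y|^2\le C\varepsilon^{2\alpha},\qquad \int_{D_\lambda}s|\nabla y|^2\le C\lambda^{1+2\alpha}.\tag{2.7}$$

*Here $B_\varepsilon$ is any disc of radius $\varepsilon$ whose center has height at least $4\varepsilon$.*

*Proof.* Fix $\varphi_0$ with $|\varphi_1-\varphi_0|\le\pi/4$. On $|\varphi-\varphi_0|\le\pi/3$, put $u=\operatorname{Im}(e^{-i\varphi_0}y)$ and $b=\cos^{-2}(\varphi-\varphi_0)$. Then $u_\varphi=\rho\cos(\varphi-\varphi_0)>0$, and (2.4) gives

$$(s^\gamma b\,u_s)_s+(s^\gamma bq\,u_\varphi)_\varphi=0.\tag{2.8}$$

Let $v=u-\inf_{D_{4\lambda}}u$. Let $\psi$ be the tent function of height one on $[\varphi_1-3\lambda,\varphi_1-\lambda]$, and set

$$I(s)=\lambda^{-1}\int b\,v\,\psi\,d\varphi .$$

Since $v\ge0$ and $v_\varphi>0$, for $0<s\le\lambda$ we have

$$\mathcal BI=\lambda^{-1}\int bq\,v_\varphi\psi'\,d\varphi\le C\lambda^{-2}v(\varphi_1-2\lambda,s)\le C_1\lambda^{-2}I .$$

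Let $J$ solve $\mathcal BJ=C_1\lambda^{-2}J$ with $J(0)=1$ and $J'(0)=0$. By scaling, $1\le J\le C$ on $[0,\lambda]$. The function $s^\gamma J^2(I/J)'$ is nonincreasing. If it were positive somewhere, then $I/J$ would tend to $-\infty$ as $s\to0$, because $\gamma>1$. This is impossible, so $I/J$ is nonincreasing.

Using monotonicity in $\varphi$ again, we get for $(\varphi,s)\in D_\lambda$

$$v(\varphi_1-3\lambda,\lambda)\le I(\lambda)\le CI(s)\le Cv(\varphi,s).$$

In the region $\lambda/2<s<2\lambda$, equation (2.8) is uniformly elliptic. Moser's Harnack inequality [GT, Ch. 8] gives $v(\varphi_1,\lambda)\le Cv(\varphi_1-3\lambda,\lambda)$. Thus

$$v(\varphi_1,\lambda)\le C\inf_{D_\lambda}v .$$

The same holds for $\sup_{D_{4\lambda}}u-u$, with the tent function reflected about $\varphi_1$. Adding the two inequalities,

$$\operatorname{osc}_{D_\lambda}u\le(1-C^{-1})\operatorname{osc}_{D_{4\lambda}}u .$$

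Together with the interior De Giorgi–Nash estimate, this shows that $u$ is Hölder continuous up to $s=0$. Varying $\varphi_0$, so is $y$.

The first inequality in (2.7) follows from $\rho\le2u_\varphi$. The second is Caccioppoli's inequality for (2.8). For the third, cover each dyadic layer $\ell\le s\le2\ell$ of $D_\lambda$ by $C\lambda/\ell$ discs of radius $\ell/4$, and sum. $\square$

**Claim 2.** *The functions $p$, $\omega$ and $q$ are Hölder continuous up to $s=0$.*

*Proof.* By (2.5), $|\nabla p|\le C(1+s|\nabla y|)$. By (2.7), the integral of $|\nabla p|^2$ over the part of any disc of radius $\varepsilon$ lying in the strip is at most $C\varepsilon^{2\alpha}$. Morrey's lemma gives $p\in C^\alpha$.

To treat $\omega$, choose $\chi(\varphi)\ge0$ supported in $|\varphi-\varphi_1|<\lambda$, with $\int\chi=1$, $\ \chi\le C/\lambda$ and $|\chi'|\le C/\lambda^2$. The average $I(s)=\int\omega\chi\,d\varphi$ satisfies

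$$\mathcal BI=\int(q\omega_\varphi\chi'+f\chi)\,d\varphi .$$

From (2.6) and (2.7) we get $\int_0^\lambda|\mathcal BI|\,ds\le C\lambda^{\alpha-1}$. Hence $s^\gamma I'$ has a limit at $s=0$. This limit is zero, since $I$ is bounded and $\gamma>1$. Integrating, we obtain $|I'|\le C\lambda^{\alpha-1}$ on $(0,\lambda)$. Also $|\omega-I|\le C\lambda^\alpha$ on $D_\lambda$, by (2.6) and (2.7). Therefore

$$\operatorname{osc}_{D_\lambda}\omega\le C\lambda^\alpha .$$

Now take two points at distance $d$, the lower one at height $s$. If $d\ge s^2$, both lie in some $D_\lambda$ with $\lambda\le C\sqrt d$. If $d<s^2$, then (2.6), (2.7) and Morrey's lemma show that the values of $\omega$ differ by at most $C(d^\alpha+d/s)$. In both cases the difference is at most $Cd^{\alpha/2}$.

Finally, $r=(ms)^{1/m}|\omega|$ and $\theta=\arg\omega$. So $k$, and hence $q$, is Hölder continuous in $(\varphi,s)$. $\square$

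In the next claim, $\mathcal A$ refers to the variables $(s,\varphi)$.

**Claim 3.** *We have $\nabla y,\nabla\omega,\nabla p\in\mathcal A$, and $y_s=\omega_s=0$ on $s=0$.*

*Proof.* By (2.6) and (2.7), both $y$ and $\omega$ have locally finite energy for the weight $s^\gamma$. We decrease $\alpha$ if necessary. Lemma 1, applied to (2.8), gives $y\in C^{1,\alpha}$. Then $f$ is bounded by (2.6), and Lemma 1 gives $\omega\in C^{1,\alpha}$. It also gives the boundary values of $y_s$ and $\omega_s$. By (2.5), $p\in C^{1,\alpha}$.

Let $\mathcal A_j$ consist of the functions whose derivatives of order at most $j$ along $\partial_\varphi$ and $s\partial_s$ are $C^\alpha$. Write $w=(y,\omega)$, so that (2.4) reads $\mathcal Lw=F$. Suppose that $\nabla w,\nabla p\in\mathcal A_j$. Since

$$t=s|\omega|^m,\qquad \theta=\arg\omega,\tag{2.9}$$

we have $q\in\mathcal A_{j+1}$ and $F\in\mathcal A_j$.

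Let $v$ be a derivative of $w$ of order $j$ along these two vector fields. Then $v\in C^{1,\alpha}$. The identity $\mathcal B\,s\partial_s=(s\partial_s+2)\mathcal B$ shows that

$$\mathcal Lv=F_1+\partial_\varphi F_2,\qquad F_1\in\mathcal A_0,\quad F_2\in\mathcal A_1 .$$

Let $D$ be $\partial_\varphi$ or $s\partial_s$, and put $e=0$ or $e=2$ accordingly. A subscript $h$ will denote composition with the flow of $D$ at time $h$, and $c_h=\exp(eh)$. The quotient $\delta=(v_h-v)/h$ is bounded uniformly in $h$, and

$$\mathcal L\delta=\partial_\varphi\Big[\frac{q-c_hq_h}{h}\,\partial_\varphi v_h+\frac{c_hF_{2,h}-F_2}{h}\Big]+(D+e)\bar F,\qquad \bar F=\frac1h\int_0^hc_\tau F_{1,\tau}\,d\tau .$$

The bracket and $\bar F$ are bounded in $C^\alpha$, uniformly in $h$. In addition,

$$s\partial_s\bar F=s^{-\gamma}\partial_s(s^{\gamma+1}\bar F)-(\gamma+1)\bar F .$$

So Lemma 1 bounds $\delta$ in $C^{1,\alpha}$, and $Dv\in C^{1,\alpha}$. Hence $\nabla w\in\mathcal A_{j+1}$, and then $\nabla p\in\mathcal A_{j+1}$ by (2.5). The claim follows by induction. $\square$

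**Claim 4.** *We have $\rho(\varphi,0)>0$ for every $\varphi$.*

*Proof.* Equation (2.2) says that $\mathcal B(S/z)+q\rho=0$. Applying $\partial_\varphi^2+1$, we get

$$\rho_{ss}+\frac\gamma s\rho_s+q\rho_{\varphi\varphi}+2q_\varphi\rho_\varphi+(q_{\varphi\varphi}+q)\rho=0 .$$

By Claim 3, all coefficients except $\gamma/s$ are bounded, $\rho$ is $C^1$ up to the boundary, and $\rho_s(\varphi,0)=0$. Also $\rho>0$ for $s>0$.

Suppose that $\rho(\varphi_1,0)=0$. Let $d$ be the distance to $(\varphi_1,\lambda)$, and consider Hopf's barrier $h=e^{-\mu d^2}-e^{-\mu\lambda^2}$ on $\lambda/2<d<\lambda$. It satisfies

$$\frac\gamma s\,h_s=2\mu\gamma\,\frac{\lambda-s}{s}\,e^{-\mu d^2}\ge-2\mu\gamma\,e^{-\mu d^2}.$$

This is the lower bound that a bounded drift would give, so the proof of Hopf's lemma [GT, Lemma 3.4] applies unchanged. It yields $\rho_s(\varphi_1,0)>0$, a contradiction. $\square$

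We can now return to polar coordinates. The area element is $RW\,d\varphi\,dz=G\,d\theta\,dr$. Dividing by $z$ and letting $s\to0$ gives

$$|\omega|^2\theta_\varphi=\rho W>0\qquad\text{on } s=0 .$$

On $s=0$ we also have $t_\varphi=0$ and $t_s=|\omega|^m$. So (2.9) is a $C^{1,\alpha}$ diffeomorphism between collars of the boundary circles, with derivatives in $\mathcal A$. It preserves $\mathcal A$, because the frames $(\partial_\varphi,s\partial_s)$ and $(\partial_\theta,t\partial_t)$ differ by an invertible matrix with entries in $\mathcal A$.

Since $II=z\rho W^{-1}(d\varphi^2+q\,ds^2)$, we conclude that

$$II=G\,(L\,dt^2+2M\,dt\,d\theta+U\,d\theta^2),\qquad L,M,U\in\mathcal A,\tag{2.10}$$

with $U>0$ up to $t=0$. In these terms the Gauss and Codazzi equations are

$$\begin{aligned}
&LU-M^2=k,\\
&U_t=M_\theta+mt\,\hat GG_r\,L,\\
&(\hat G^2M)_t+\frac\gamma t\,\hat G^2M=\hat G\,(\hat GL)_\theta .
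\end{aligned}\tag{2.11}$$

Put $\kappa=U(0,\cdot)>0$. As $M$ is bounded, integration gives

$$U=\kappa+\int_0^t\big(M_\theta+mt\,\hat GG_rL\big)\,dt,\qquad \hat G^2M=t\int_0^1\sigma^\gamma\big[\hat G(\hat GL)_\theta\big](\sigma t,\theta)\,d\sigma.\tag{2.12}$$

In particular, $M=0$ and $L=k/\kappa$ on $t=0$.

The orthonormal frame $e_1=X_r$, $\ e_2=X_\theta/G$, $\ N$ satisfies

$$\begin{aligned}
\partial_te_1&=mt\,\hat GL\,N,&\qquad \partial_\theta e_1&=G_re_2+mt\,\hat GM\,N,\\
\partial_te_2&=M\,N,&\qquad \partial_\theta e_2&=-G_re_1+U\,N,
\end{aligned}\tag{2.13}$$

with the derivatives of $N$ determined by skew-symmetry. So the frame belongs to $\mathcal A$. On $t=0$, the curves $\xi=e_1$ and $\nu=N$ satisfy $\xi'=e_2$ and $\xi''+\xi=\kappa\nu$. Integrating $\partial_te_1=mt\hat GLN$, and then $X_r=e_1$, gives (1.2) with the stated value of $Z(0,\theta)$.

The curve $\xi$ is a Jordan curve, since it is the central projection of the closed convex curve $(y(\varphi,0),1)$. By (2.10), the matrix of $r\,II$ in the frame $e_1,e_2$ tends to $\operatorname{diag}(0,\kappa)$. Together with $\kappa_1\kappa_2=K$, this proves item (1).

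Assume that the vertex is smooth. If $U$, $M$ and all their $\theta$-derivatives are $C^j$ in $t$, then (2.11) and (2.12) show that they are $C^{j+1}$ in $t$. So $L,M,U$ are smooth, and item (2) follows from (2.13).

Item (3) is the next claim.

**Claim 5.** *If the vertex is analytic, then $\xi$ is analytic.*

*Proof.* Let $\mathbf z=(w,p,\nabla w)$ and $v=w_\varphi$. By (2.5) and (2.9), the functions $q$, $q_\varphi$, $p_\varphi$ and $F$ are analytic functions of $(\varphi,s,\mathbf z)$. Differentiating $\mathcal Lw=F$ gives $\mathcal Lv=\partial_\varphi H$, where $H=F-q_\varphi v$ is another such function. Writing $\partial=\partial_\varphi$, we get

$$\mathcal L\,\partial^jv=\partial\Big(\partial^jH-\sum_{i=1}^j\binom ji\,\partial^iq\;\partial^{j+1-i}v\Big).$$

Let $\|\cdot\|$ be the $C^\alpha$ norm on $\mathbb R\times[0,s_1]$, and let $a_j=\|\partial^j\mathbf z\|$. These numbers are finite, by Claim 3 and because a shift of $\varphi$ by $2\pi$ only multiplies $\omega$ by $e^{i\Theta}$. On $s_1/2\le s\le2s_1$ all our functions are analytic, so their $j$-th derivatives are bounded there by $C^{j+1}j!$. Lemma 1 then gives, with $C$ independent of $j$,

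$$a_{j+1}\le C\Big(a_j+\|\partial^jH\|+\|\partial^jp_\varphi\|+\sum_{i=1}^j\binom ji\|\partial^iq\|\,a_{j+1-i}\Big)+C^{j+1}j!\,.$$

Consider the formal series $\Psi(x)=\sum_{j\ge1}a_jx^j/j!$, and let $\Gamma=\big(1-C(x+\Psi)\big)^{-1}$. Since $C^\alpha$ is a Banach algebra, the chain rule and Cauchy's estimates turn the last inequality, for larger $C$, into the coefficientwise bound

$$\Psi'\ll C\,\Gamma+C\,(\Gamma-1)\,\Psi' .$$

The coefficient of $x^j$ on the right is a polynomial in $a_1,\dots,a_j$ with nonnegative coefficients. So $\Psi$ is majorized by the solution of the corresponding equation,

$$\Psi'=\frac{C\,\Gamma}{1-C(\Gamma-1)},\qquad \Psi(0)=0,$$

which is analytic at $0$. Thus $a_j\le C^{j}j!$ for $j\geq1$, and $y(\cdot,0)$ and $\omega(\cdot,0)$ are analytic. On $s=0$ we have $\xi=(y,1)/|\omega|$ and $\theta_\varphi>0$, so $\xi$ is an analytic function of $\theta$. $\square$

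It remains to prove item (4). Take two convex realizations with the same $\xi$. Let $\delta U$ and $\delta M$ be the differences of their coefficients in (2.10). If these and all their $\theta$-derivatives are $O(t^j)$, then by (2.12) they are $O(t^{j+1})$. So they vanish to infinite order at $t=0$, and by (2.11) so do their $t$-derivatives.

Using the coefficients of the first realization, put

$$\eta=\delta M+\frac{-M+i\sqrt k}{U}\,\delta U,\qquad \Lambda=a+ib=\frac{M+i\sqrt k}{U}.$$

Then $|\eta|$ is comparable to $|\delta U|+|\delta M|$. Subtracting the two systems (2.11), we find

$$\delta U_t=\delta M_\theta+O(|\eta|),\qquad \delta M_t=\frac{2M}{U}\,\delta M_\theta-\frac LU\,\delta U_\theta+O(|\eta|/t).$$

Hence

$$|\eta_t-\Lambda\eta_\theta|\le C|\eta|/t.\tag{2.14}$$

We now use Carleman's method. On $L^2(dt\,d\theta)$, consider

$$P_1=\partial_t-a\partial_\theta-\tfrac12a_\theta,\qquad P_2=\frac\tau t-ib\,\partial_\theta-\tfrac i2b_\theta .$$

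The operator $P_1$ is skew-symmetric and $P_2$ is symmetric. Their sum differs from $t^{-\tau}(\partial_t-\Lambda\partial_\theta)t^\tau$ by a bounded function. Since $\Lambda\in\mathcal A$,

$$[P_2,P_1]=\tau t^{-2}+O(t^{\alpha-1})\,\partial_\theta+O(t^{\alpha-1}).$$

As $b\ge C^{-1}$, we have $|V_\theta|\le C(|P_2V|+\tau|V|/t)$ for $\tau\ge1$. Let $V$ be supported in $t<t_1$ and vanish to infinite order at $t=0$. Then

$$\begin{aligned}
\|(P_1+P_2)V\|^2&\ge\|P_2V\|^2+\langle[P_2,P_1]V,V\rangle\\
&\ge\|P_2V\|^2+\tau(1-Ct_1^\alpha)\|V/t\|^2-Ct_1^\alpha\|P_2V\|\,\|V/t\|\\
&\ge\tfrac\tau2\,\|V/t\|^2,
\end{aligned}$$

provided that $t_1$ is small, independently of $\tau$.

Take $V=t^{-\tau}\chi(t)\eta$, where the cutoff $\chi$ equals $1$ on $[0,t_1/2]$. For large $\tau$, the right-hand side of (2.14) can be absorbed, and we obtain

$$\|t^{-\tau-1}\chi\eta\|\le C\,(t_1/2)^{-\tau}.$$

Letting $\tau\to\infty$ shows that $\eta=0$ for $t<t_1/2$. Thus the two frames solve the same system (2.13), with the same values $(\xi,\xi',\nu)$ on $t=0$. So they coincide, and so do the two realizations. Theorem 2 is proved. $\square$

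## 3. Existence of convex realizations and the proof of Theorem 1

We now show that, at an analytic vertex, Theorem 2 gives all the restrictions on the tangent cone.

**Theorem 3.** *Let $g$ have an analytic elliptic vertex of angle $\Theta$. Let $\xi:\mathbb R/\Theta\mathbb Z\to\mathbb S^2$ be an analytic, strictly convex Jordan curve of unit speed. Then some neighborhood of the vertex has a convex realization of the form (1.2), with $Z$ analytic in $(t,\theta)$ up to $t=0$.*

Combined with Theorem 2, this gives the following classification.

**Corollary 1.** *Consider the germs of convex realizations of an analytic elliptic vertex, with the vertex at the origin. The map $X\mapsto\xi$ is a bijection from these germs onto the analytic, strictly convex, unit speed Jordan curves $\mathbb R/\Theta\mathbb Z\to\mathbb S^2$. For each germ, $Z$ is analytic in $(t,\theta)$ up to $t=0$.*

Indeed, the map is well defined by items (1) and (3) of Theorem 2, and injective by item (4). It is surjective by Theorem 3. By injectivity, every germ is one of those given by Theorem 3.

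*Proof of Theorem 3.* Write $\xi''+\xi=\kappa\nu$ with $\kappa>0$. After eliminating $L=(k+M^2)/U$, system (2.11) for $\mathbf u=(U-\kappa,\ \hat G^2M)$ takes the form

$$t\,\mathbf u_t+\operatorname{diag}(0,\gamma)\,\mathbf u=t\,\mathbf f(t,\theta,\mathbf u,\mathbf u_\theta),\qquad \mathbf u(0,\theta)=0,\tag{3.1}$$

with $\mathbf f$ analytic. This problem has a unique formal solution $\sum_{j\ge1}\mathbf u_j(\theta)t^j$. Its recursion is that of the Cauchy problem $\mathbf u_t=\mathbf f$, except that in the second component the factor $1/j$ is replaced by the smaller factor $1/(j+\gamma)$. So the majorants in the proof of the Cauchy–Kovalevskaya theorem also majorize this series. We obtain an analytic solution near $t=0$, periodic in $\theta$, with $U>0$.

The coefficients of (2.13) are then analytic up to $t=0$, and (2.11) is the compatibility condition of that system. Solve its $t$-equations with initial frame $(\xi,\xi',\nu)$. This frame satisfies the $\theta$-equations on $t=0$, so by compatibility they hold for all $t$. The solution is analytic and periodic. Define

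$$X(r,\theta)=\int_0^re_1\,dr .$$

By (2.13), $X_\theta-Ge_2$ does not depend on $r$, and it vanishes at $r=0$. So $X$ is an isometric immersion for $r>0$, and its second fundamental form (2.10) is positive definite. As before, (2.13) gives (1.2), now with $Z$ analytic.

It remains to check convexity. The cone over $\xi$ bounds a convex cone with inner normal $\nu$. Choose the positive $z$-axis in its interior, and let $\pi$ be the horizontal projection. Then $N$ points upwards for small $t$, and $\pi\xi$ winds once around the origin with nonzero angular speed. Therefore

$$(t,\theta)\longmapsto\big(t\,|\pi X/r|^m,\ \arg(\pi X/r)\big)$$

is a diffeomorphism between collars. So, near the vertex, $X$ parametrizes the graph of a continuous function on a disc, with positive definite Hessian outside the center. This function is convex on every segment that misses the center, and by continuity it is convex. $\square$

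### The proof of Theorem 1

At each vertex, $g$ is asymptotic to a flat cone of angle less than $2\pi$. A path through a vertex can therefore be shortened, so the regular part of $(\mathbb S^2,g)$ is a geodesic space. By Petrunin's globalization theorem [Pe], the completion of a geodesic space that locally has nonnegative curvature has nonnegative curvature in the sense of Alexandrov. This applies to $(\mathbb S^2,g)$.

By Alexandrov's theorem [Al], such a sphere is isometric to the boundary of a convex body, or to a doubly covered planar convex domain. The second case is excluded by $K>0$. By Pogorelov's rigidity theorem [Po, Ch. III], every isometry between closed convex surfaces extends to an isometry of $\mathbb R^3$. His regularity theorem gives smoothness outside the vertices.

Near each vertex, $X$ is a convex realization. The remaining assertions are items (1) and (2) of Theorem 2, and Corollary 1. $\square$

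**Remark 1.** Some positivity assumption on $k$ is necessary, as convex polyhedra show. At a vertex that is not analytic, $X\mapsto\xi$ is still injective, but we do not determine which smooth curves $\xi$ occur.

## Appendix: Cone metrics with prescribed curvature form

Let $p_1,\dots,p_n$ be distinct points of the Riemann sphere, and let $\beta_1,\dots,\beta_n\in(0,1)$. Let $\Omega$ be a smooth, everywhere positive $2$-form with

$$\int\Omega=4\pi-2\pi\sum_j(1-\beta_j).$$

Solving a Poisson equation gives a conformal metric $g$, unique up to scale, with curvature form $K\,dA=\Omega$ and cone angle $2\pi\beta_j$ at $p_j$. In a conformal coordinate $x=\varrho e^{i\vartheta}$ centered at $p_j$, and with $\beta=\beta_j$,

$$g=e^{2\psi}\varrho^{2\beta-2}|dx|^2,\qquad K=-e^{-2\psi}\varrho^{2-2\beta}\Delta\psi,$$

where $\psi$ is smooth and $\Delta\psi<0$. In particular, $K$ vanishes at every cone point.

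**Theorem 4.** *The convex surface isometric to $g$ has a smooth, strictly convex tangent cone at each $p_j$. Moreover, $\varrho^{-\beta_j}(X-X(p_j))$ is smooth in $(\varrho,\vartheta)$ up to $\varrho=0$. Both are analytic if $\Omega$ is analytic.*

*Proof.* A curve $\vartheta=\vartheta(\varrho)$ is a geodesic if and only if $v=\vartheta_\varrho$ satisfies

$$\varrho v_\varrho+v=(1+\varrho^2v^2)\big(\psi_\vartheta/\varrho-(\beta+\varrho\psi_\varrho)v\big).$$

This has the form $\varrho v_\varrho+(1+\beta)v=h(\varrho,\vartheta,v)$, with $h$ smooth and $h_v=O(\varrho)$. Consider the integral equations

$$\vartheta=\vartheta_0+\int_0^\varrho v\,d\varrho,\qquad v(\varrho)=\int_0^1\sigma^\beta\,h\big(\sigma\varrho,\vartheta(\sigma\varrho),v(\sigma\varrho)\big)\,d\sigma .$$

For small $\varrho$ they define a contraction in $v$. Its fixed point is smooth in $(\varrho,\vartheta_0)$, and analytic if $\psi$ is. Since $\vartheta=\vartheta_0+O(\varrho)$, these geodesics foliate a collar of $\varrho=0$.

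Their arc length is

$$r=\int_0^\varrho e^\psi\varrho^{\beta-1}\sqrt{1+\varrho^2v^2}\,d\varrho=\varrho^\beta E(\varrho,\vartheta_0),$$

where $E$ is smooth (resp. analytic) and $E(0,\cdot)=e^{\psi(0)}/\beta$. Put $\theta=\beta\vartheta_0$. The product $g(\partial_r,\partial_\theta)$ is constant along each geodesic and tends to zero at the vertex. So $(r,\theta)$ are geodesic polar coordinates, and $G/r$ is smooth in $(\varrho,\vartheta_0)$ with boundary value $1$.

Thus $(r^{1/\beta},\theta)$ and $(\varrho,\vartheta)$ are related by a smooth (resp. analytic) change of coordinates up to the boundary. The formula for $K$ shows that $p_j$ is a smooth (resp. analytic) elliptic vertex of order $m=1/\beta$. Theorem 1 now applies. $\square$
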